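\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\medskip\noindent{\bf Remark}\hspace*{1em}}{\par\medskip}
\newcommand{\Cox}{\hfill$\square$\par\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Domino Shuffling for Every Planar Bipartite Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Urban renewal is the local move that underlies domino shuffling on the
Aztec diamond.  We show that every planar bipartite dimer model with
$n$ edges can be reduced to the empty graph by $O(n^{3/2})$ urban
renewals and trivial moves.  We also show that this is best possible:
the square grid and the Aztec diamond require $\Omega(n^{3/2})$ urban
renewals, so domino shuffling is optimal up to a constant factor.

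The reduction computes the weighted number of perfect matchings in
$O(n^{3/2})$ arithmetic operations, none of which is a subtraction.
As a consequence, for arbitrary positive weights, we can evaluate the
partition function to high relative accuracy, and generate a random
perfect matching with exactly the right distribution, in $n^{3/2}$
bit operations up to logarithmic factors.
\end{abstract}

\section{Introduction}

\citet{EKLP} found that a random domino tiling of the Aztec diamond
can be grown from nothing by local steps, a procedure called domino
shuffling.  The mechanism behind it is a rewriting of a square face,
due to Kuperberg and named ``urban renewal'' by Propp.  \citet{Ciucu}
and \citet{Propp} extended the method to Aztec diamonds with arbitrary
weights.  \citet{KPW} used urban renewal to turn the square-octagon
lattice into a graph whose matchings are spanning trees, and they
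asked how far their way of counting and sampling could be carried to
other planar graphs.  Here we show that urban renewal alone handles
every planar bipartite graph, and we find the order of the number of
moves that it needs.  For graphs with $n$ edges this number is
$\Theta(n^{3/2})$.

That the moves suffice in principle follows from the work of
\citet{Postnikov}; the issue is how many are needed.  Shuffling gives
$O(n^{3/2})$ for regions that fit in an Aztec diamond of order
$O(\sqrt n)$, but a general graph can need a diamond of order
proportional to $n$, which gives only $O(n^3)$.  The correspondence
with spanning trees was extended to general planar bipartite graphs by
\citet{KS}, but the weights of their trees come from solving a linear
system in the Kasteleyn matrix.

The main application is to counting and random generation.  Nested
dissection of the Kasteleyn matrix does both in $O(n^{3/2})$
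arithmetic operations, or in about $n^{\omega/2}$ with fast matrix
multiplication \citep{Wilson,Yuster}, and \citet{CW} have shown that
the exponent $\omega/2$ is optimal for algebraic circuits that count
matchings.  However, these methods involve cancellation, which is
severe even for the unweighted Aztec diamond \citep[Appendix C]{SSSG}.
With exact arithmetic, the best published bound that we know of for
general graphs is Yuster's $n^{1+\omega/2}$ bit operations, which is
at least $n^2$.  Our reduction is subtraction-free in the sense of
\citet{FGK}, and it can be run on numbers with logarithmically many
digits.  This brings the exponent down to $3/2$, both for counting to
high relative accuracy and for exact sampling.

We remark that there is a parallel story for electrical networks, with
the Y-$\Delta$ move in place of urban renewal.  \citet{FP} reduced any
planar network in $O(n^2)$ moves and conjectured the bound
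$O(n^{3/2})$.  \citet{CE} proved the matching lower bound, using an
invariant of plane curves, and \citet{ACF} gave a proof of the
conjecture.  \citet{CPV} applied Y-$\Delta$ reduction to the algebraic
problem of counting matchings.  Through Temperley's bijection a
Y-$\Delta$ move is a composite of urban renewals \citep{GK}, but a
general dimer model is not an electrical network, and we do not use
these results.

In \S\ref{sec:moves} we define the moves and state the main theorem.
The next two sections prove it.  In \S\ref{sec:networks} we show how
to keep the part of a graph inside a disc in a standard form, and in
\S\ref{sec:discs} we build an arbitrary planar graph out of discs with
short boundaries.  In \S\ref{sec:random} we treat counting and random
generation in finite precision.  In \S\ref{sec:lower} we prove the
lower bound, by measuring the information that must cross each loop of
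a double-dimer configuration.  We close in \S\ref{sec:open} with some
open problems.

\section{Local Moves}\label{sec:moves}

By a {\bf graph} we mean a finite bipartite graph embedded in the
sphere, with multiple edges allowed, which has at least one perfect
matching.  Its vertices are black and white, and its edges carry
positive weights.  We call perfect matchings simply ``matchings.''
The weight $w(M)$ of a matching is the product of the weights of its
edges, $Z(G)$ is the sum of the weights of the matchings of $G$, and a
{\bf random matching} is one chosen with probability $w(M)/Z(G)$.  The
empty graph has $Z=1$.

Each of the following {\bf moves} changes $G$ into a graph $G'$ with
$Z(G)=\varphi Z(G')$, where the factor $\varphi$ is $1$ unless we say
otherwise.
\begin{itemize}
\item {\bf Urban renewal.}  Suppose a face is bounded by a $4$-cycle
$v_1v_2v_3v_4$ whose sides have weights $a,b,c,d$ in order, and put
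$\varphi=ac+bd$.  Delete the four sides, put a new $4$-cycle
$u_1u_2u_3u_4$ in their place, and join $u_i$ to $v_i$ by an edge of
weight $1$.  Each side of the new square gets the weight of the
opposite side of the old square, divided by $\varphi$.
\item {\bf Contraction.}  Suppose $x$ has degree $2$ and is joined to
distinct vertices $p,q$ by edges of weights $\alpha,\beta$.  Delete
$x$, multiply the weights of the remaining edges at $q$ by
$\alpha/\beta$, and identify $p$ with $q$.  Here $\varphi=\beta$.
\item {\bf Splitting.}  This is the reverse of a contraction with
$\alpha=\beta=1$.
\item {\bf Merging.}  Replace two parallel edges that bound a face by
a single edge, adding their weights.
\item {\bf Leaf removal.}  Delete a vertex of degree $1$, its
neighbor, and all their edges.  Here $\varphi$ is the weight of the
forced edge.
\item {\bf Insertion} of an isolated edge of weight $1$.
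\end{itemize}
A {\bf reduction} of $G$ is a sequence of moves that ends at the empty
graph.  The product of its factors is $Z(G)$.  Since $Z$ is
multiplicative over components, it is enough to reduce connected
graphs.

\begin{theorem}\label{thm:main}
Every connected graph with $n$ edges has a reduction with $O(n^{3/2})$
moves.  The reduction does not depend on the weights and can be found
in $O(n^{3/2})$ time.  It computes $Z(G)$ using $O(n^{3/2})$
additions, multiplications and divisions.
\end{theorem}

Until \S\ref{sec:random} we ignore the weights.  It will be convenient
to allow ourselves to add edges, keeping the graph planar and
bipartite.  An {\bf extended move} is a move or the addition of an
edge.  When degrees are bounded, every move can be undone by $O(1)$
extended moves.  (An urban renewal is undone by a second one and four
contractions.)  The added edges should be thought of as having weight
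zero.  They can make $ac+bd$ vanish, but the next lemma shows that
this does no harm.  It is modeled on the lemma of \citet{Truemper}
that Y-$\Delta$ reducibility passes to minors.

\begin{lemma}\label{lem:ghost}
Suppose that $s$ extended moves take $G$ to the empty graph, and that
$H$ is a spanning subgraph of $G$ which has a matching.  Then $H$ has
a reduction with at most $2s$ moves, and with no more urban renewals
than were applied to $G$.
\end{lemma}

{\sc Proof:}
Given one extended move from $G$ to $G'$, we make at most two moves on
$H$ so as to obtain a spanning subgraph of $G'$.

If an edge is added we do nothing.  Splittings and insertions are
copied.  So are leaf removals, since the forced edge must belong to
$H$.  A merging is copied if both edges are in $H$, and is otherwise
skipped.  A contraction at $x$ is copied if $x$ has degree $2$ in $H$.
Otherwise $x$ is a leaf of $H$, with neighbor $p$ say; we remove this
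leaf, and $q$ plays the role of the identified vertex.

For an urban renewal we look at which sides of the square lie in $H$.
If all four do, we copy the move.  The other cases are as follows, up
to symmetry.
\begin{center}
\begin{tabular}{l|l}
sides in $H$ & edges that replace them\\ \hline
$v_1v_2,\ v_2v_3,\ v_3v_4$ &
 $v_1u_1,\ v_2u_2,\ v_3u_3,\ v_4u_4,\ u_1u_2,\ u_3u_4,\ u_4u_1$\\
$v_1v_2,\ v_2v_3$ & $v_1u_1,\ v_2u_2,\ v_3u_3,\ u_1u_2,\ u_3u_4,\ u_4u_1$\\
$v_1v_2,\ v_3v_4$ & $v_1u_1,\ v_2u_2,\ v_3u_3,\ v_4u_4,\ u_1u_2,\ u_3u_4$\\
$v_1v_2$ & $v_1u_1,\ v_2u_2,\ u_1u_2,\ u_3u_4$\\
none & $u_1u_2,\ u_3u_4$
\end{tabular}
\end{center}
The first three rows are two splittings, the fourth is a splitting and
an insertion, and the last is two insertions.
\Cox

\section{Standard Networks}\label{sec:networks}

In this section we put the part of a graph that lies in a disc into a
standard form, whose size depends only on the number of edges leaving
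the disc.

\subsection{Wires and letters}

A {\bf network} is the part of a graph inside a disc whose boundary is
crossed by $m$ edges, each with its white end inside.  We call these
edges {\bf wires}, draw them leaving the disc to the right, and number
them from the top.  In a matching, a wire is {\bf empty} if it belongs
to the matching, and otherwise it is {\bf occupied} by a particle.  We
build networks from left to right by three kinds of instruction.
\begin{itemize}
\item The {\bf letter} $e_i$ inserts into each of the wires $i$ and
$i+1$ a black vertex followed by a white one, joined by a
{\bf horizontal} edge.  It then joins the black vertex on wire $i$ to
the white vertex on wire $i+1$ by a {\bf bridge}.  Thus a particle may
step from wire $i$ to wire $i+1$.  The letter $f_i$ is the same with
the roles of the two wires exchanged.
\item A {\bf birth} starts a new wire in any position.  An empty wire
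starts at a white leaf.  An occupied wire starts at a white vertex
that has a black leaf attached.
\item A {\bf death} ends a wire.  It dies empty if it ends at a black
leaf, and occupied if it ends at a black vertex that has a white leaf
attached.
\end{itemize}
A {\bf program} is a sequence of instructions, starting with no wires.

Letters whose indices differ by at least $2$ can be interchanged
without changing the graph.  Each of the following replacements takes
$O(1)$ extended moves:
\begin{equation}\label{eq:rel}
e_ie_i\to e_i,\qquad e_{i\pm1}f_i\to f_ie_{i\pm1},\qquad
e_if_i\to f_ie_i,\qquad e_ie_{i\pm1}e_i\to e_{i\pm1}e_ie_{i\pm1}.
\end{equation}
These relations are familiar from total positivity
\citep{FZ,Postnikov}.  To check them, first contract the vertices of
degree $2$ that lie between the bridges.  In the first relation the
two bridges become parallel.  In the second they meet the shared wire
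at a single vertex, from opposite sides, and we can split that vertex
the other way.  In the third they bound a square, and urban renewal
reverses its colors.  In the fourth, the two bridges $e_i$ share an
end and bound a square.  Urban renewal on this square, followed by a
contraction at the end of the remaining bridge that lay on it, gives
the right-hand side.

There is one more rule.  Suppose that a letter comes directly after
the births of its two wires, and that its bridge leads from an empty
wire or to an occupied one.  Then leaf removals delete the bridge, so
$O(1)$ extended moves delete the letter.

\subsection{Absorbing a letter}

For $d,h\ge0$ put
$$C_p=e_pe_{p+1}\cdots e_{p+h-1},\qquad
  D_q=e_{d+q-1}e_{d+q-2}\cdots e_q.$$
The {\bf standard network} $R(d,h)$ consists of the births of $d$
occupied wires above $h$ empty ones, followed by the word
$$C_dC_{d-1}\cdots C_1=D_1D_2\cdots D_h.$$
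Both words have one letter $e_{p+q-1}$ for each pair $(p,q)$ with
$1\le p\le d$ and $1\le q\le h$.  They describe the same graph,
because two letters that they put in different orders have indices
differing by at least $2$.

The idea of the next proof, chasing one elementary factor through a
product, is that of the algorithms of \citet{Koev} for totally
nonnegative matrices.

\begin{lemma}\label{lem:absorb}
If $R(d,h)$ is followed by a letter, then $O(d+h)$ extended moves turn
the result back into $R(d,h)$.
\end{lemma}

{\sc Proof:}
A letter $f_i$ can be moved to the front by \eqref{eq:rel}, and only
the $O(d+h)$ letters with index $i-1$, $i$ or $i+1$ cost anything to
pass.  At the front either wire $i$ is occupied or wire $i+1$ is
empty, so the letter can be deleted.

Now consider $e_i$.  If $i=h$ it merges with the last letter of the
word.  If $i<h$ we use $C_pe_j\to e_{j+1}C_p$, which for
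$p\le j\le p+h-2$ is a single application of \eqref{eq:rel}.  After
$d$ such steps the letter has become $e_{i+d}$ and is at the front,
where it leads from an empty wire.  If $i>h$ we use instead
$D_qe_j\to e_{j-1}D_q$, which holds for $q+1\le j\le d+q-1$.  After
$h$ steps we have $e_{i-h}$ at the front, where it leads to an
occupied wire.
\Cox

\subsection{Absorbing a program}

\begin{lemma}\label{lem:program}
Suppose a network in a graph is described by a program with $p$
letters and $q$ births and deaths, which never has more than $m$
wires.  Then $O(pm+qm^2)$ extended moves inside the disc turn it into
a standard network.
\end{lemma}

{\sc Proof:}
Call a birth or death {\bf outer} if it concerns an empty wire at the
bottom or an occupied wire at the top.  We first {\bf pad} the program
so that all births and deaths are outer.

Delete the two horizontal edges from $e_j$.  What remains is the death
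of an empty wire $j+1$, a path that carries wire $j$ down to position
$j+1$, and the birth of an empty wire $j$.  So by splitting, inserting
isolated edges and adding edges, we can replace the birth of an empty
wire $j$ by the birth of an empty wire $j+1$ followed by $e_j$.  In
the same way we can replace the death of an empty wire $j$ by $f_j$
followed by the death of an empty wire $j+1$.

An occupied birth or death amounts, after a leaf removal, to the
absence of the wire.  Delete from $e_j$ the edge that enters on wire
$j$ and the edge that leaves on wire $j+1$.  What remains is a path
that carries wire $j+1$ up to position $j$.  So we can replace the
birth of an occupied wire $j+1$ by the birth of an occupied wire $j$
followed by $e_j$.  In the same way we can replace the death of an
occupied wire $j+1$ by $f_j$ followed by the death of an occupied wire
$j$.

Repeating these steps makes every birth and death outer, at the cost
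of $O(qm)$ extended moves and $O(qm)$ new letters.  We now go through
the padded program from left to right, keeping the part already read
in the form $R(d,h)$.  Letters are absorbed by
Lemma~\ref{lem:absorb}.  After the birth of an empty wire at the
bottom we add the bridges of $D_{h+1}$ and obtain $R(d,h+1)$.  After
the birth of an occupied wire at the top we add the bridges of $C_1$
and obtain $R(d+1,h)$.  We regard these bridges as part of the
padding.

Suppose the bottom wire dies empty.  Then $h\ge1$, since the graph has
a matching.  The only letter of $R(d,h)$ that can touch this wire is
the first letter of $D_h$, and leaf removals delete the wire together
with that bridge.  We are left with $R(d,h-1)$ followed by fewer than
$m$ letters, which we absorb in $O(m^2)$ extended moves.  Similarly,
if the top wire dies occupied then $d\ge1$, the wire disappears
together with the first bridge of $C_1$, and we absorb the rest of
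$C_1$ into $R(d-1,h)$.
\Cox

\section{Building a Graph from Discs}\label{sec:discs}

Cutting a planar graph repeatedly along separators produces pieces
with holes, to which Lemma~\ref{lem:program} does not apply.  We
therefore rearrange the cuts so that every piece is a disc, as in the
bond carvings of \citet{ST}.  What we need to control is the sum of
the cubes of the boundary lengths.

\subsection{Cutting a piece in two}

We use the following theorem of \citet{Miller}.  Suppose that a
$2$-connected plane graph has $s$ vertices and faces of bounded
length, and that its faces carry nonnegative masses, none more than
$2/3$ of the total.  Then in linear time one can find a simple cycle
of length $O(\sqrt s)$ with at most $2/3$ of the mass on each side.

\begin{lemma}\label{lem:cut}
There is a constant $c$ with the following property.  Let $A$ be a
connected set of $s\ge2$ vertices in a plane graph of maximum degree
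$3$, with nonnegative masses of total $W>0$, none more than $W/4$.
Then in time $O(s)$ one can divide $A$ into two connected sets, each
of mass at most $3W/4$, with at most $c\sqrt s$ edges between them.
\end{lemma}

{\sc Proof:}
We work in the subgraph induced by $A$.  If some cut edge has mass at
least $W/4$ on both sides, we are done.  Otherwise direct each cut
edge towards its heavier side, and let $B$ be a $2$-edge-connected
component from which no cut edge points away.  Each branch hanging
from $B$ has mass less than $W/4$.  So $B$ is not a single vertex, or
the total mass would be less than $W$.  Since degrees are at most $3$,
it follows that $B$ is $2$-connected and has at most one branch at
each vertex.  Move the mass of each branch to that vertex, which then
has mass less than $W/2$.

Now apply Miller's theorem to the dual of $B$, subdividing its edges
if it has parallel ones.  A simple cycle in the dual divides $B$ into
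two connected sets, and we put each branch with its vertex.
\Cox

\subsection{The tree of discs}

Let $G$ have vertex set $V$.  A {\bf tree of discs} is a rooted tree
whose nodes are connected subsets of $V$, with these properties: the
root is $V$; the leaves are single vertices; the children of each
internal node partition it; and each internal node other than the root
has connected complement.  For an internal node $X$, let $m(X)$ be the
number of edges that leave at least one child of $X$.

\begin{lemma}\label{lem:tree}
A connected graph with $n$ edges and maximum degree $3$ has a tree of
discs with $\sum_X m(X)^3=O(n^{3/2})$.  It can be found in
$O(n^{3/2})$ time.
\end{lemma}

{\sc Proof:}
Choose a vertex $o$ such that $V\setminus\{o\}$ is connected.  We
divide $V\setminus\{o\}$ recursively into connected {\bf pieces},
balancing sometimes the size and sometimes the boundary
\citep[compare][]{KMS}.  Let a piece $A$ have $s\ge2$ vertices, with
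$t$ edges leaving it, and put $\lambda=\max(12,20c)$.  If
$t\ge\lambda\sqrt s$, we apply Lemma~\ref{lem:cut} with the mass of a
vertex equal to the number of its edges that leave $A$.  Otherwise we
apply it with unit masses; if $s\le3$ we take any division into two
connected sets.  Call the parts $A_1,A_2$, with parameters $s_i,t_i$.

In the first case $t_i\le0.8\,t$ and $t_1+t_2\le1.1\,t$, so that
$t_1^3+t_2^3\le\frac34t^3$.  In the second case
$s_1^{3/2}+s_2^{3/2}\le\frac{\sqrt3}2s^{3/2}$ and
$t_i\le(\lambda+c)\sqrt s$.  Thus if $K$ is a large enough constant
and $\Psi(A)=Ks^{3/2}+t^3$, then in both cases
$$(t+c\sqrt s)^3=O\bigl(\Psi(A)-\Psi(A_1)-\Psi(A_2)\bigr).$$
The right-hand side telescopes, and pieces with one vertex contribute
$O(1)$ each, so
\begin{equation}\label{eq:sum}
\sum_A(t+c\sqrt s)^3=O(n^{3/2}).
\end{equation}

The {\bf holes} of a piece $A$ are the components of $V\setminus A$.
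Each hole is connected and has connected complement.  For each piece
$A$ and each hole $H$ of $A$ we define a tree $T(A,H)$, whose root is
$V\setminus H$ and whose leaves are the vertices of $A$ and the other
holes of $A$.  If $A$ is a single vertex, the children of the root are
$A$ and its other holes; if there are no other holes, the root is
itself a leaf.

Otherwise, call a hole of $A$ {\bf shared} if it is adjacent to both
$A_1$ and $A_2$, and let $X_i$ be the union of $A_i$ and the holes
adjacent to $A_i$ alone.  Then $V$ is partitioned by $X_1$, $X_2$ and
the shared holes.  The holes of $A_i$ are $V\setminus X_i$ and the
holes of $A$ contained in $X_i$.  There are two cases.
\begin{itemize}
\item If $H$ is shared, the children of the root are $X_1$, $X_2$ and
the other shared holes.  At $X_i$ we attach $T(A_i,V\setminus X_i)$.
\item If $H$ is adjacent only to $A_1$, say, we start from $T(A_1,H)$,
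in which $V\setminus X_1$ is a leaf.  We give that leaf as children
$X_2$ and the shared holes, and at $X_2$ we attach
$T(A_2,V\setminus X_2)$.
\end{itemize}
In each case the piece $A$ creates one internal node $X$, which is
connected and has connected complement.  An edge that leaves a child
of $X$ either leaves $A$ or joins $A_1$ to $A_2$, so
$m(X)\le t+c\sqrt s$.

Finally, join the leaf $\{o\}$ and the tree
$T(V\setminus\{o\},\{o\})$ under a root $V$.  The bound on
$\sum m(X)^3$ follows from \eqref{eq:sum}.  If we label each edge
leaving a piece by the hole that it enters, the work for one piece is
$O(s+t)$, so \eqref{eq:sum} also bounds the running time.
\Cox

\subsection{The reduction}

{\sc Proof of Theorem~\ref{thm:main}:}
With $O(n)$ splittings we make all degrees at most $3$, and we take
the tree of discs from Lemma~\ref{lem:tree}.  With one more splitting
per edge, we replace each edge from a black vertex $b$ to a white
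vertex $w$ by a path $b,w',b',w$.  We call $b'$ the {\bf connector} of
the edge.  An original white vertex of degree $k$ is now a network
with $k$ wires, and so is an original black vertex together with its
new neighbors.  These are what $R(k-1,1)$ and $R(1,k-1)$ become after
leaf removals and contractions, so $O(1)$ extended moves make each of
them standard.

We now work up the tree.  Suppose that every child of $X$ has been
turned into a standard network, in a disc of its own, and write
$m=m(X)$.  Since $X$ and $V\setminus X$ are connected, these discs and
the connectors between them lie in a larger disc that contains no
other vertex.  Its wires correspond to the edges leaving $X$.  (At the
root there are no wires.)  We shall describe this larger network by a
program.

Contract each child of $X$ to a point, and also $V\setminus X$ if it
is not empty.  This gives a plane graph with $m$ edges.  Subdivide
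each edge once and draw the result with straight segments \citep{FPP},
so that no two vertices are on the same vertical line and the point
$V\setminus X$ is rightmost.  Replace the point of each child by a
small copy of its standard network.  The wires of that network leave
to the right, in the same cyclic order as the edges at the point, so
they can be led around to join those edges with $O(1)$ bends each.

Follow an edge of the drawing from the white vertex where it leaves a
child.  The points where it reverses its horizontal direction are
alternately of the shapes $\supset$ and $\subset$, starting with
$\supset$, and ending with $\supset$ if the edge goes to another
child.  So after some splittings we may assume that there is a black
vertex of degree $2$ at each $\supset$, a white one at each $\subset$,
and no other vertex along the way.

A $\supset$ on wires $i,i+1$ is what leaf removals and contractions
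make of the letter $e_i$ followed by the deaths of an empty wire $i$
and an occupied wire $i+1$.  A $\subset$ is what they make of the
births of an occupied wire $i$ and an empty wire $i+1$ followed by
$e_i$.  We undo these moves, and sweep a vertical line from left to
right.  This gives a program with $O(m)$ wires at any time, $O(m)$
births and deaths, and $O(m^2)$ letters, since the children have at
most $2m$ wires in all.  By Lemma~\ref{lem:program}, $O(m^3)$ extended
moves make the network standard.

At the root we obtain $R(0,0)$, which is the empty graph, after
$O(\sum m(X)^3)=O(n^{3/2})$ extended moves.  All the steps are
explicit and take $O(n^{3/2})$ time altogether.
Lemma~\ref{lem:ghost}, with $H=G$, turns them into a reduction.  After
the initial splittings, which involve no arithmetic, degrees stay
bounded.  Hence each move changes $O(1)$ weights, by formulas without
subtraction.
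\Cox

\section{Counting and Random Generation}\label{sec:random}

In this section the weights are positive binary floating-point numbers
of at most $B$ bits, mantissa and exponent together.  Thus they may be
exponentially large or small in $n$ even when $B=O(\log n)$.

\begin{theorem}\label{thm:bits}
Let $G$ have $n$ edges, and let $0<\eps\le1/2$.  One can compute
$Z(G)$ with relative error at most $\eps$, deterministically, in
$O\bigl(n^{3/2}(B+\log(n/\eps))^2\bigr)$ bit operations.  One can
generate a random matching of $G$, with exactly the right
distribution, in $O\bigl(n^{3/2}(B+\log n)^2\bigr)$ expected bit
operations.
\end{theorem}

This does not follow from the absence of subtraction alone, since in a
long chain of multiplications both the errors and the exponents could
double at each step.  We control the errors by regarding them as
changes in the weights of the current graph.  We control the exponents
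by giving the added edges small positive weights, so that every weight
can be read off from partition functions.

\subsection{Weights in a standard network}

For a network whose wires have weight $1$, let $Z_S$ be the total
weight of the ways to match its vertices when $S$ is the set of
occupied wires.  All sets $S$ with $Z_S>0$ have the same size.  In a
standard network we give weight $a_{pq}$ to the bridge $(p,q)$, and
weight $1$ to all other edges.

We attach to the letter $e_i$ with bridge weight $a$ the matrix
$e_i(a)=I+aE_{i,i+1}$.  Similarly the letter $f_i$, with bridge weight
$\beta$ and horizontal weights $\delta,\gamma$, has the matrix
$f_i(\delta,\beta,\gamma)$, with the block
$\bigl(\begin{smallmatrix}\delta&0\\ \beta&\gamma\end{smallmatrix}\bigr)$
in rows and columns $i,i+1$.  In a matching the particles follow
disjoint paths.  So by the lemma of \citet{Lindstrom} and \citet{GV},
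the partition function of a word, with given occupied wires on the
left and on the right, is the corresponding minor of the product of
its matrices.  The weighted form of \eqref{eq:rel} is
\begin{equation}\label{eq:weights}
\begin{aligned}
e_i(a)\,e_i(b)&=e_i(a+b),\\
e_{i-1}(a)\,f_i(\delta,\beta,\gamma)&=f_i(\delta,\beta,\gamma)\,e_{i-1}(a\delta),\\
e_{i+1}(a)\,f_i(\delta,\beta,\gamma)&=f_i(\delta,\beta,\gamma)\,e_{i+1}(a/\gamma),\\
e_i(a)\,f_i(\delta,\beta,\gamma)&=
 f_i(\delta',\beta,\gamma\delta/\delta')\,e_i(a\gamma/\delta'),
 \qquad\delta'=\delta+a\beta,\\
e_i(a)\,e_{i\pm1}(b)\,e_i(c)&=
 e_{i\pm1}\Bigl(\frac{bc}{a+c}\Bigr)\,e_i(a+c)\,
 e_{i\pm1}\Bigl(\frac{ab}{a+c}\Bigr).
\end{aligned}
\end{equation}
A weight on any other edge along a wire is, up to a scalar factor, a
diagonal matrix.  It can be moved to the front by the same formulas
with $\beta=0$, and there it becomes a scalar factor.  Thus
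Lemma~\ref{lem:program} can be carried out with any positive weights
on the padded program.  Each step is an {\bf exact replacement}: a
part of the graph of bounded size is replaced by another that has the
same partition functions for all boundary conditions, up to a common
factor $\varphi$.

The following lemma is a simple case of the inversion formulas of
\citet{Talaska}.

\begin{lemma}\label{lem:ratio}
In $R(d,h)$ we have $Z_S>0$ whenever $|S|=d$, and
$Z_{\{1,\dots,d\}}=1$.  Each $a_{pq}$ has the form
$Z_{S_1}Z_{S_2}/(Z_{S_3}Z_{S_4})$.
\end{lemma}

{\sc Proof:}
Every $S$ is reached by letting particle $p$ use an initial segment of
$C_p$, and $S=\{1,\dots,d\}$ is reached only if no particle moves.
Let $z(p,q)$ be the value of $Z_S$ when particles $1,\dots,p$ move $q$
steps and the others move $h$ steps.  There is only one way for this
to happen.  Indeed particle $d$, if it is to reach the bottom wire,
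must use all of $C_d$; then particle $d-1$ must use all of $C_{d-1}$,
and so on.  At the other end, particle $1$ can move only in $C_1$, so
particle $2$ must get out of its way during $C_2$, and so on.  Hence
$z(p,q)$ is the product of the $a_{p'q'}$ with $p'>p$ or $q'\le q$,
and
$$a_{pq}=\frac{z(p,q)\,z(p-1,q-1)}{z(p,q-1)\,z(p-1,q)}.$$
\Cox

\subsection{The algorithm}

{\sc Proof of Theorem~\ref{thm:bits}:}
We may assume that $G$ is connected.  Put $L=B+\log(n/\eps)$, and call
a positive number {\bf moderate} if its logarithm is at most
$2^{O(L)}$ in absolute value.  A moderate number has an exponent of
$O(L)$ bits.  We run the extended moves of \S\ref{sec:discs}, keeping
the weight of each original edge at its black end, with three changes.

First, at the end of the program for each internal node $X$, which has
$k$ wires say, we append $k$ copies of the word
$e_1\cdots e_{k-1}f_{k-1}\cdots f_1$, with bridge weights $\eta_0$.
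This word can take any set of occupied wires to any other set of the
same size, by moving one particle in each copy.  Second, the edges
added in padding get weight $\eta_1$.  Here $\eta_0$ and $\eta_1$ are
small powers of $2$, chosen below.  Third, after each exact
replacement we round the new weights {\it up}, by a factor of at most
$1+u$, where $u$ is a small constant times $\eps/n^2$.  This needs
mantissas of $O(L)$ bits.  The number of steps is still $O(n^{3/2})$.

Let $\widehat G$ be the graph obtained from $G$ by inserting just the
words with weight $\eta_0$, each along the boundary of its disc.  It
has $O(n^{3/2})$ edges, and its matchings that avoid the new bridges
are those of $G$.  Hence we can choose a moderate $\eta_0$ so that
$$Z(G)\le Z(\widehat G)\le(1+\eps/4)\,Z(G).$$
Let $\widehat Z^X_S$ be the partition functions of the part of
$\widehat G$ in the disc of $X$.  For every $S$ of the right size this
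is a nonempty sum, so $|\log\widehat Z^X_S|\le\Lambda$ for some
$\Lambda=2^{O(L)}$ that does not depend on $\eta_1$.

We claim that the standard network computed for $X$, multiplied by the
factors split off inside its disc, has partition functions between
$\widehat Z^X_S$ and $(1+u)^{N_X}\widehat Z^X_S$.  Here $N_X$ is the
number of nodes and rounded weights in the subtree of $X$, so that
$(1+u)^{N_X}\le1+\eps/4$.  This is clear for a leaf.  Suppose it holds
for the children of $X$.  By Lemma~\ref{lem:ratio}, their bridge
weights and accumulated factors are $e^{O(\Lambda)}$.  The padded
program of $X$ has $O(m^2)$ edges, where $m=m(X)$.  Its matchings that
avoid the padding edges give $\widehat Z^X_S\ge e^{-\Lambda}$, up to
the errors of the children.  The others contribute at most
$\eta_1e^{O(m^2\Lambda)}$.  So a single moderate value of $\eta_1$,
the same for all $X$, makes their relative contribution at most $u$.
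Exact replacements introduce no error.  Rounding one weight up
multiplies the weight of every matching, and so every $Z_S$, by a
number in $[1,1+u]$.  This proves the claim.  At the root it shows
that the product $\widetilde Z$ of all the factors satisfies
$$Z(G)\le\widetilde Z\le(1+\eps/4)^2Z(G).$$

Next we check that all the numbers that occur are moderate.  After
each instruction of a padded program we have a standard network.  Up
to a common factor and a factor of at most $2$, its partition
functions are those of the part of the program read so far, which has
$O(m^2)$ edges with moderate weights.  So its bridge weights are
moderate by Lemma~\ref{lem:ratio}, with a bound that is the same for
all instructions.  The same argument applies between the absorptions
that follow a death.  During a single absorption, the formulas
\eqref{eq:weights} show that each step increases the absolute
logarithms of the weights of the moving letter by at most a constant
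plus a bounded multiple of those of the bridges it passes and of its
own initial weights.  There are $O(m)$ steps, so these weights, and
the ones left behind, are moderate too.  Each step therefore costs
$O(L^2)$ bit operations, and the factors can be multiplied with
relative error $\eps/8$ in the same time.  This proves the first
assertion.

To generate a matching, take $\eps=1/2$ and record the sequence of
weighted graphs $G=G_0,G_1,\dots,G_r=\emptyset$.  Each step is either
an exact replacement, or an increase of one weight from $a$ to
$a'>0$, with $a=0$ for an added edge.  Start with the empty matching
of $G_r$ and go backwards.  To undo an exact replacement, keep the
matching outside the replaced part, and complete it inside with
probability proportional to weight.  To undo an increase, do nothing
if the edge is not in the matching.  If it is, continue with
probability $a/a'$, and otherwise start again from $G_r$.

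By backward induction, a given attempt reaches a matching $M$ of $G_t$
with probability equal to the weight of $M$ in $G_t$, divided by the
product of the factors of the later steps.  So it outputs a matching
$M$ of $G$ with probability exactly $w(M)/\widetilde Z$, and it
succeeds with probability $Z(G)/\widetilde Z\ge1/2$.  Each random
choice has $O(1)$ outcomes, whose probabilities are subtraction-free
expressions in $O(1)$ recorded numbers.  These can be computed to $j$
digits in $O((L+j)^2)$ bit operations.  We make the choice exactly by
comparing them with a uniform random number, digit by digit; the
number of digits needed has an exponential tail.  This proves the
second assertion.
\Cox

\begin{remark}
By the generalized Temperley bijection \citep{KPW}, the same bounds
hold for the weighted directed spanning trees of a planar graph.  They
do not depend on the hitting times of the random walk.
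\end{remark}

\section{The Lower Bound}\label{sec:lower}

In this section we show that the exponent in Theorem~\ref{thm:main}
cannot be improved, even if all moves other than urban renewal are
free.

\begin{theorem}\label{thm:lower}
Every reduction of the $2N\times2N$ square grid, or of the Aztec
diamond of order $N$, contains $\Omega(N^3)$ urban renewals.  The same
is true if edges may be added.
\end{theorem}

The Aztec diamond has a spanning subgraph that consists of a square
grid of even side $N-O(1)$ and some isolated edges.  So by
Lemma~\ref{lem:ghost} it is enough to treat reductions of the square
grid.  Its vertices lie on $N$ concentric cycles
$\gamma_1,\dots,\gamma_N$, numbered from the center.  Let $x$ be the
vector of weights of the edges on or inside
$\gamma_{\lfloor N/3\rfloor}$, and $y$ that of the edges on or outside
$\gamma_{\lceil2N/3\rceil}$.  We show that $\Omega(N^2)$ numbers must
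pass across each of the cycles in between.  The idea of bounding
communication by the rank of a matrix of second derivatives is due to
\citet{Abelson}.

\subsection{The rank of the interaction}

\begin{lemma}\label{lem:rank}
Let $N$ be large and $k=\lfloor N/30\rfloor$.  For some positive
weights, the matrix $\partial^2\log Z/\partial x\,\partial y$ has rank
at least $k^2$.
\end{lemma}

{\sc Proof:}
By continuity it is enough to find nonnegative weights with $Z>0$ and
this rank.  We give weight zero to every edge not mentioned below.
Cover all but the middle $2k$ rows of the grid by isolated horizontal
edges, and cover the middle rows by $k$ nested rectangular cycles.
The top sides of these cycles form $k$ parallel wires.  A vertical
edge between wires $i$ and $i+1$ is a bridge $e_i$ or $f_i$, according
to the parity of its column.  So four columns are enough for any one
of the layers $e_1e_3\cdots$, $e_2e_4\cdots$, $f_1f_3\cdots$,
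$f_2f_4\cdots$.

Take $k$ alternating layers of the letters $e_i$, then a diagonal
matrix, and then $k$ alternating layers of the letters $f_i$.  Each of
the two words is a reduced word for the longest permutation, so every
totally positive $k\times k$ matrix is the matrix of such a product
with positive weights \citep{FZ}.  These matrices form an open set, so
for suitable weights the map from weights to matrices has a derivative
of rank $k^2$.  There is room on the wires for one such product $P$
among the edges $x$, and for another one $Q$ among the edges $y$.
Give weight $1$ to the isolated edges and to the rest of the cycles.
Summing over the set $S$ of occupied wires at a fixed place on the
cycles gives
$$Z=\sum_S\det(PQ)_{S,S}=\det(I+PQ).$$
The mixed second derivative of $\log\det(I+PQ)$ with respect to $P$
and $Q$ is the bilinear form
$$(U,V)\mapsto
\operatorname{tr}\bigl[(I+PQ)^{-1}\,U\,(I+QP)^{-1}\,V\bigr],$$
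which is nondegenerate.  The lemma follows by the chain rule.
\Cox

\subsection{Following the cycles}

Fix a reduction of the grid.  Let $M$ and $M'$ be matchings that
alternate around each $\gamma_j$, so that the cycles $\gamma_j$ form
their symmetric difference.  We carry $M$ and $M'$ through the
reduction, changing them only where each move takes place.

\begin{lemma}\label{lem:cycles}
This can be done so that the cycles remain vertex-disjoint, and each
one persists until it is the boundary of the face on which an urban
renewal or a merging acts.  Apart from that face, no face changes
sides with respect to any cycle during a move.
\end{lemma}

{\sc Proof:}
The cycles in the symmetric difference of two matchings are always
vertex-disjoint.  For contractions, splittings, mergings and
insertions the other assertions are immediate.  A leaf removal deletes
two vertices that lie on no cycle, and the faces that it unites are on
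the same side of every cycle.

In an urban renewal the only choice arises when a matching uses no
side of the old square; it may then use either pair of opposite sides
of the new one.  Call a corner {\bf odd} if exactly one of $M,M'$
matches it along a side of the square.  If there are no odd corners,
we make the same choice for both matchings.  Then no cycle uses the
square, unless the square itself is a cycle, in which case that cycle
disappears.  If there are two odd corners, the symmetric difference
crosses the square in a single path between them, both before and
after the move.

If there are four, the symmetric difference contains two opposite
sides, say $v_1v_2$ and $v_3v_4$, and no other side.  Either each
matching uses one of them, or one matching uses both, in which case we
give the other matching the edges $u_1u_2$ and $u_3u_4$.  In both
cases the two sides are replaced by the paths $v_1u_1u_2v_2$ and
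$v_3u_3u_4v_4$.  Thus each cycle is rerouted only within the old
square, and what lies outside that square stays on the same side.
\Cox

When a cycle disappears, we regard all faces from then on as lying on
the side opposite to the face that it bounded.

\subsection{Counting the messages}

The {\bf weight of a face} is the product of $w_e^{\pm1}$ over its
boundary, traversed with the face on the left, where the exponent is
$+1$ for a step from black to white.  Put $Y=Z/w(M)$.  The definitions
of the moves give the following rules \citep[compare][]{GK}.

Contractions, splittings and insertions change neither $Y$ nor the
face weights.  A leaf removal preserves $Y$, and multiplies together
the weights of the faces that it unites.  An urban renewal on a face
of weight $\xi=(ac/bd)^{\pm1}$ produces a square of weight $1/\xi$.
It multiplies $Y$, and the weight of each face across a side of the
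square, by integer powers of $ac/(ac+bd)$ and $bd/(ac+bd)$.  A merging
of edges of weights $a,b$ acts on a face of weight
$\xi=(a/b)^{\pm1}$, and multiplies $Y$ and the weights of the
neighboring faces by powers of $a/(a+b)$ and $b/(a+b)$.  In both cases
the multipliers depend only on $\xi$.
\medskip

{\sc Proof of Theorem~\ref{thm:lower}:}
Take the weights of Lemma~\ref{lem:rank}, and let only $x$ and $y$
vary.  Fix $j$ with $N/3<j<2N/3$.  Say that an urban renewal or a
merging {\bf touches} $\gamma_j$ if that cycle contains a side of the
face on which it acts.  Let $\xi_1,\dots,\xi_s$ be the weights of
these faces, in order.  We think of them as messages.

At the start, the face weights inside $\gamma_j$ depend only on $x$,
and those outside only on $y$.  A move that does not touch $\gamma_j$
involves faces on one side only.  So by Lemma~\ref{lem:cycles} and
induction, every face weight inside $\gamma_j$ is a smooth function of
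$x$ and the earlier messages, and every face weight outside is a
smooth function of $y$ and the earlier messages.  In particular each
message has the form
$$\xi_i=g_i(x,\xi_1,\dots,\xi_{i-1})\qquad\text{or}\qquad
  \xi_i=g_i(y,\xi_1,\dots,\xi_{i-1}).$$
Now $Y=1$ at the end of the reduction, and $\log w(M)$ for the
original grid is a sum over edges.  Hence the partition function of
the grid satisfies
$$\log Z=F_1(x,\xi_1,\dots,\xi_s)+F_2(y,\xi_1,\dots,\xi_s)$$
for some smooth functions $F_1,F_2$.

Let $\mathcal U$ be the space of directions $\dot x$ annihilated by
the partial derivatives $\partial g_i/\partial x$ of all the messages
of the first kind, and define $\mathcal V$ in the same way for $y$.
Their codimensions add up to at most $s$.  Evaluate everything at
$(x+\sigma\dot x,\,y+\tau\dot y)$, with $\dot x\in\mathcal U$ and
$\dot y\in\mathcal V$.  By the chain rule and induction on $i$, at
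$\sigma=\tau=0$ we have
$$\partial_\sigma\xi_i=\partial_\tau\xi_i=
  \partial_\sigma\partial_\tau\xi_i=0,$$
and therefore $\partial_\sigma\partial_\tau\log Z=0$.  So the bilinear
form $\partial^2\log Z/\partial x\,\partial y$ vanishes on
$\mathcal U\times\mathcal V$, and its rank is at most $s$.  By
Lemma~\ref{lem:rank}, $s\ge k^2$.

There are $N/3-O(1)$ values of $j$.  Since the cycles are
vertex-disjoint, a move touches at most two of them.  The reduction
therefore contains $\Omega(N^3)$ urban renewals and mergings
altogether.  Finally, no move increases the dimension of the cycle
space of the graph, and each merging lowers it by one, so there are
fewer than $4N^2$ mergings.
\Cox

\section{Open Problems}\label{sec:open}

Our results leave several questions unanswered.

First, everything here concerns bipartite graphs.  We do not know of a
finite set of positive local moves that reduces every planar graph,
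the triangular lattice for example, in $O(n^{3/2})$ steps.

Second, the lower bound is a statement about local moves, and not
about all algorithms.  For the square-octagon regions of \citet{KPW},
spanning trees give a random matching in linear expected time.  We
have not been able to approach this for an arbitrary planar bipartite
graph.  Can a random matching be generated in $n^{1+o(1)}$ bit
operations in all, with no assumption on the shape of the graph and no
preprocessing?

Lastly, Theorem~\ref{thm:lower} gives only the order of magnitude.
Domino shuffling reduces the Aztec diamond of order $N$ with about
$N^3/3$ urban renewals, and it would be interesting to know whether
the constant $1/3$ can be lowered.

\end{document}
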